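\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{\hfill$\Box$\bigskip}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\law}{{\cal L}}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\mvn}{{\rm MVN}}
\newcommand{\one}{{\bf 1}}

\begin{document}

\title{Elementary proofs of the limit theorems for small occupancy counts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Barbour and Gnedin showed that, in the infinite occupancy scheme, the numbers of
boxes holding prescribed numbers of balls are jointly close to normal as soon as
their variances are large. We prove their theorem, with the same error bounds,
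using only Taylor's formula and Fourier inversion. No Berry--Esseen or Poisson
approximation theorem is needed. We also reduce their converse theorem, that
convergence of the correlations forces regular variation, to a single identity,
which involves four correlations instead of twenty.
\end{abstract}

\section{Introduction}

Let $p_1\ge p_2\ge\dots>0$ have sum~$1$, and let each of $n$ balls independently
choose box~$j$ with probability~$p_j$. Write $X_{n,r}$ for the number of boxes
chosen exactly $r$ times, $r\ge1$. Karlin~\cite{Karlin} found the joint normal
limit of these counts for regularly varying frequencies. The main theorem of
Barbour and Gnedin \cite[Theorem~3.1]{BG} needs no regularity: it gives a normal
approximation with an error bound, uniformly over convex sets, for any finite
family of counts whose variances diverge. Sharper one-dimensional results are due
to Hwang and Janson~\cite{HJ}, for the number of occupied boxes, and to
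Barbour~\cite{Barbour}, who also treats a single~$X_{n,r}$. Both require much
longer arguments. For the joint statement, we know of no proof other than the
original one.

That proof leaves its two main steps to other theorems. The Poissonized counts
are handled by Bentkus's multivariate Berry--Esseen theorem~\cite{Bentkus}, and
the return to a fixed number of balls rests on an inequality of
Le~Cam~\cite{LeCam} and Michel~\cite{Michel}. We keep the Poissonization and the
truncation of~\cite{BG}, but use neither theorem. The second is replaced by the
fact that $e^{-\mu}\mu^l$ is largest at $\mu=l$. The first can be avoided because
each box, with probability bounded away from zero, contributes to none of the
counts. This makes the characteristic function decay like a Gaussian over its
whole period, so that it can be inverted directly, without smoothing. The
complete proof occupies Sections~\ref{poisson} and~\ref{normal}, and it yields a
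local limit theorem for the Poissonized counts on the way.

The devices in this part are classical. The density ratio bound behind
\eqref{ratio} is known, as is its use for total variation; see \cite{DSW,DW}.
Diakonikolas, Kane and Stewart \cite[Section~5]{DKS} used Fourier inversion to
compare sums of independent categorical vectors with discrete Gaussians.
Non-uniform local limit theorems are treated in \cite[Section~22]{BR}, and the
shift of the contour by which we obtain one is Cram\'er's exponential tilting.

Barbour and Gnedin also proved that, if all the variances diverge and twenty
specified correlations converge, then regular variation holds
\cite[Theorem~6.4]{BG}. They eliminate the unknown variances through a system of
asymptotic relations, and then solve an asymptotic functional equation. We
observe that the variances cancel exactly from a cross ratio of four
correlations, as the loadings do from Spearman's tetrads in factor analysis, and
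that what remains is a derivative. Sections~\ref{moments}--\ref{converse} give
this argument, with proofs of all the auxiliary facts.

\section{Poissonization}\label{poisson}

Put $P_l(\mu):=e^{-\mu}\mu^l/l!$. Let $N_j(t)$, $j\ge1$, be independent Poisson
variables with means~$tp_j$, let $N(t)$ be their sum, and set
\[
  Y_r(t):=\sum_{j\ge1}\one[N_j(t)=r],\qquad \pi_k:=\sum_{j>k}p_j .
\]
Given $N(n)=n$, the $N_j(n)$ are jointly distributed as the contents of the boxes
after $n$ throws. The following estimate is Lemma~2.1 of~\cite{BG}.

\begin{lemma}\label{depois}
If $1\le d\le np_k/2$, then
\[
  \dtv\bigl(\law(X_{n,1},\dots,X_{n,d}),\,\law(Y_1(n),\dots,Y_d(n))\bigr)
  \ \le\ \pi_k+2ke^{-np_k/10}.
\]
\end{lemma}

\begin{proof}
First we note that
\begin{equation}\label{mode}
  \mu P_l(\mu)\le nP_n(n)\qquad(0\le l\le n,\ \ 0\le\mu\le n).
\end{equation}
Since $P_l$ is largest at~$l$, this is clear for $l=n$, and it follows by
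downward induction from $\mu P_l(\mu)=(l+1)P_{l+1}(\mu)\le(l+1)P_{l+1}(l+1)$.

Let the event $A$ be determined by $(N_j(n),\,j>k)$, and let $T$ be the sum of
these variables. The total in the first $k$ boxes is independent of them, and is
Poisson with mean $\mu=n(1-\pi_k)$. Hence \eqref{mode} gives
\begin{equation}\label{ratio}
  (1-\pi_k)\,\PP[A\mid N(n)=n]
  =\E\Bigl[\frac{\mu P_{n-T}(\mu)}{nP_n(n)};\ A,\ T\le n\Bigr]\le\PP[A].
\end{equation}
So the laws of the contents of the boxes $j>k$ in the two schemes are within
$\pi_k$ in total variation.

In either scheme, the content $M$ of a box $j\le k$ satisfies
$\E\,2^{-M}\le e^{-np_k/2}$, whence
$\PP[M\le d]\le2^de^{-np_k/2}\le e^{-np_k/10}$. Thus, in each scheme, discarding
the first $k$ boxes alters the first $d$ counts with probability at most
$ke^{-np_k/10}$.
\end{proof}

\section{Normal approximation}\label{normal}

Write $p_{j,r}:=P_r(tp_j)$, and let
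\[
  \Phi_r(t):=\E Y_r(t)=\sum_jp_{j,r},\qquad
  V_r(t):=\var Y_r(t)=\sum_jp_{j,r}(1-p_{j,r}).
\]
Let $\Sigma_{rs}(t)$ be the correlation of $Y_r(t)$ and~$Y_s(t)$. Fix a set $R$
of $m$ positive integers, and put $\sigma_r:=\sqrt{V_r(t)}$,
$\sigma=\sigma(t):=\min_{r\in R}\sigma_r$ and
$\Sigma_R(t):=(\Sigma_{rs}(t))_{r,s\in R}$. The standardized counts are
\[
  Y'_r(t):=\frac{Y_r(t)-\Phi_r(t)}{\sqrt{V_r(t)}},\qquad
  X'_{n,r}:=\frac{X_{n,r}-\Phi_r(n)}{\sqrt{V_r(n)}},
\]
and $Y'=Y'(t)$ and $X'_n$ are the vectors with these components for $r\in R$.
The letters $C$ and $c$ stand for positive constants that depend only on~$R$.

We have $Y'=\sum_j\eta_j$, where the vectors
$\eta_j:=((\one[N_j(t)=r]-p_{j,r})/\sigma_r)_{r\in R}$ are independent and
centred. For $u\in\R^m$, set
\[
  v_j:=\E|\eta_j|^2,\qquad w_j:=\sum_{r\in R}p_{j,r}\,u_r^2/\sigma_r^2 .
\]
Then, using $\Phi_r\ge V_r$ for the last relation,
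\begin{equation}\label{basic}
  |\eta_j|\le\sqrt m/\sigma,\qquad\sum_jv_j=m,\qquad\sum_jw_j\ge|u|^2 .
\end{equation}

The function $1-\sum_{r\in R}P_r(\mu)$ is positive and continuous on $[0,\infty)$
and tends to~$1$, so it has a lower bound $q>0$. Let $\tilde\eta_j$ be an
independent copy of~$\eta_j$. Then $D_j:=\eta_j-\tilde\eta_j$ takes each of the
values $\pm e_r/\sigma_r$ with probability at least $qp_{j,r}$, where $e_r$ is
the $r$th coordinate vector. Keeping only these values, and using
$1-\cos y\ge2y^2/\pi^2$ for $|y|\le\pi$, we get
\begin{align}
  \E(u\cdot\eta_j)^2=\tfrac12\E(u\cdot D_j)^2&\ge qw_j
     &&\text{for all }u,\label{quad}\\
  \E\{1-\cos(u\cdot D_j)\}&\ge cw_j
     &&\text{for }u\in B:=\textstyle\prod_{r\in R}[-\pi\sigma_r,\pi\sigma_r].
     \label{cos}
\end{align}
By \eqref{basic} and \eqref{quad}, the eigenvalues of $\Sigma_R(t)$ lie in
$[q,m]$. Hence $\mvn_m(0,\Sigma_R(t))$ has a density $\varphi$, and
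$\varphi(x)\le Ce^{-|x|}$.

The vector $Y'$ takes its values in a translate $L$ of the lattice
$\prod_{r\in R}\sigma_r^{-1}\mathbb Z$, whose cells have volume
$h:=\prod_{r\in R}\sigma_r^{-1}$.

\begin{lemma}\label{local}
If $\sigma\ge1$, then, for every $x\in L$,
\[
  \bigl|\PP[Y'=x]-h\varphi(x)\bigr|\le C\sigma^{-1}he^{-|x|}.
\]
\end{lemma}

\begin{proof}
Choose a unit vector $a$ with $a\cdot x=|x|$. For $z=a+iu$, with the dot product
extended bilinearly, put
\[
  f_j:=\E e^{z\cdot\eta_j},\qquad
  \gamma_j:=\exp\{\tfrac12\E(z\cdot\eta_j)^2\}.
\]
Then $\gamma:=\prod_j\gamma_j=\int e^{z\cdot y}\varphi(y)\,dy$. Also
$f:=\prod_jf_j=\E e^{z\cdot Y'}$ by dominated convergence, the partial sums of
$\sum_j\eta_j$ being bounded by $C(N(t)+t)$. Fourier inversion, on $L$ and
on~$\R^m$, gives
\begin{equation}\label{inversion}
  \frac{\PP[Y'=x]}h=\int_Bf\,e^{-z\cdot x}\frac{du}{(2\pi)^m},\qquad
  \varphi(x)=\int_{\R^m}\gamma\,e^{-z\cdot x}\frac{du}{(2\pi)^m}.
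\end{equation}

Let $u\in B$. Then $W:=z\cdot\eta_j$ is centred, and $|W|\le C$. By Taylor's
formula, and because $|\E W^2|^2\le\E|W|^4\le C\E|W|^3$, both $f_j$ and
$\gamma_j$ equal $1+\frac12\E W^2+O(\E|W|^3)$. Therefore
\[
  |f_j-\gamma_j|\le C|z|^3v_j/\sigma .
\]
Moreover, since $a\cdot\eta_j$ is bounded and centred, \eqref{cos} and
\eqref{quad} give
\begin{align*}
  |f_j|^2&=(\E e^{a\cdot\eta_j})^2
     -\E\bigl[e^{a\cdot(\eta_j+\tilde\eta_j)}\{1-\cos(u\cdot D_j)\}\bigr]
     \le1+Cv_j-cw_j,\\
  |\gamma_j|^2&=\exp\{\E(a\cdot\eta_j)^2-\E(u\cdot\eta_j)^2\}
     \le\exp\{v_j-qw_j\}.
\end{align*}
So $|f_j|$ and $|\gamma_j|$ are both at most $\exp\{Cv_j-cw_j\}$. Exchange the
factors one at a time. By \eqref{basic}, and since $w_j\le\pi^2$ on~$B$,
\[
  |f-\gamma|\le\sum_j|f_j-\gamma_j|\prod_{l\ne j}e^{Cv_l-cw_l}
  \le C\sigma^{-1}|z|^3e^{-c|u|^2}.
\]
Hence $\int_B|f-\gamma|\,du\le C/\sigma$. Outside $B$ we have $|u|\ge\pi\sigma$
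and $|\gamma|\le Ce^{-c|u|^2}$, so $\int_{B^c}|\gamma|\,du\le C/\sigma$ too. As
$|e^{-z\cdot x}|=e^{-|x|}$, the lemma follows from~\eqref{inversion}.
\end{proof}

Let $d_c(P,Q)$ be the supremum of $|P(A)-Q(A)|$ over convex sets $A\subset\R^m$.
The choice $k=k(n)$ in the next theorem gives \cite[Theorem~3.1]{BG}.

\begin{theorem}\label{main}
For all $t>0$, and for all $n,k$ such that $\max R\le np_k/2$,
\begin{align}
  d_c\bigl(\law(Y'(t)),\mvn_m(0,\Sigma_R(t))\bigr)&\le C/\sigma(t),
     \label{Ybound}\\
  d_c\bigl(\law(X'_n),\mvn_m(0,\Sigma_R(n))\bigr)
     &\le\pi_k+2ke^{-np_k/10}+C/\sigma(n).\label{Xbound}
\end{align}
If $V_r(t)\to\infty$ for each $r\in R$, both distances tend to zero. If also
$\Sigma_R(t)\to\Sigma_R$, then $Y'(t)$ and $X'_n$ converge in distribution to
$\mvn_m(0,\Sigma_R)$.
\end{theorem}

\begin{proof}
For \eqref{Ybound}, we may assume that $\sigma\ge1$. The spacings of $L$ are then
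at most~$1$, so $h\sum_{x\in L}e^{-|x|}\le C$. Let $A$ be convex, and put
$\psi:=\varphi\one_A$. By Lemma~\ref{local}, $\PP[Y'\in A]$ is within $C/\sigma$
of the Riemann sum $h\sum_{x\in L}\psi(x)$.

We turn this sum into $\int\psi$ one coordinate at a time. Fix the values $x'$ of
all the coordinates but the $r$th. On the resulting line, each set $\{\psi>s\}$,
$s>0$, is a bounded interval. Its length differs by at most $\sigma_r^{-1}$ from
$\sigma_r^{-1}$ times the number of grid points in it. Integrating over~$s$, we
see that the integral and the Riemann sum of $\psi$ along the line differ by at
most $\sigma_r^{-1}$ times the supremum of $\psi$ there, and so by at most
$C\sigma^{-1}e^{-|x'|}$. Taking integrals or Riemann sums in the coordinates
of~$x'$ shows that each of the $m$ steps costs at most $C/\sigma$. This
proves~\eqref{Ybound}.

Lemma~\ref{depois} now gives \eqref{Xbound}. If $\sigma(n)\to\infty$, letting
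first $n$ and then $k$ tend to infinity shows that this distance tends to zero.
The last assertion follows because orthants are convex, and a centred normal law
depends weakly continuously on its covariance matrix.
\end{proof}

\section{Moments}\label{moments}

For the converse theorem, it is convenient to work with
\[
  g_r(t):=\sum_jp_j^re^{-tp_j}=r!\,t^{-r}\Phi_r(t),\qquad r\ge1,
\]
for which $g_r'=-g_{r+1}$. Adding the covariances
$\delta_{rs}p_{j,r}-p_{j,r}p_{j,s}$ of the individual boxes gives
\begin{equation}\label{cov}
  \cov(Y_r(t),Y_s(t))=\delta_{rs}\Phi_r(t)-\frac{t^{r+s}}{r!\,s!}\,g_{r+s}(2t).
\end{equation}
Taking $R=\{r\}$ in the definition of~$q$, and using $Y_r(t)\le N(t)$, we also
have
\begin{equation}\label{size}
  q\,\Phi_r(t)\le V_r(t)\le\Phi_r(t)\le t,\qquad
  \limsup_{t\to\infty}\Phi_r(t)>0;
\end{equation}
the last relation holds because $\Phi_r(1/p_j)\ge P_r(1)$ for every~$j$.

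\bigskip
\noindent{\bf Remark.}\ Theorem~\ref{main} standardizes $X_{n,r}$ by the Poisson
moments, as does the proof in~\cite{BG}. Its own moments serve equally well. For
fixed~$l$, uniformly in $n\ge l$ and $0\le s\le1$,
\[
  \frac{n!}{(n-l)!\,n^l}\;e^{ls}\,\{(1-s)e^s\}^{n-l}=1+O(n^{-1}+ns^2),
\]
because $1-s^2\le(1-s)e^s\le1$ and $2s\le n^{-1}+ns^2$. For $(l,s)=(r,p_j)$, the
left side is the ratio of the probabilities, in the two schemes, that box $j$
holds $r$ balls. For $(l,s)=(2r,p_i+p_j)$, it is the corresponding ratio for two
distinct boxes. Put $\varepsilon_r:=(\Phi_r(n)+\Phi_{r+2}(n))/n$. Summing over
the boxes, the first two factorial moments of $X_{n,r}$ and $Y_r(n)$ differ by
$O(\varepsilon_r)$ and $O(\varepsilon_r\Phi_r(n))$ respectively. Thus
\[
  \E X_{n,r}=\Phi_r(n)+O(\varepsilon_r),\qquad
  \var X_{n,r}=V_r(n)+O\bigl(\varepsilon_r(1+V_r(n))\bigr),
\]
where $\varepsilon_r\le C\sum_jp_je^{-np_j/2}\le C(\pi_k+e^{-np_k/2})$ for
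every~$k$. In particular, $\var X_{n,r}\to\infty$ if and only if
$V_r(n)\to\infty$. When this holds for all $r\in R$, the change of
standardization is an affine map whose coefficients are within
$O(\max_{r\in R}\varepsilon_r)$ of those of the identity. It preserves convexity,
and it moves the normal law, whose covariance has spectrum in $[q,m]$, by the
same order in total variation. So \eqref{Xbound} is unchanged, up to a constant
factor.

\section{Regular variation}\label{RV}

A positive function $F$ belongs to the class $R_\alpha$ if
$F(\lambda t)/F(t)\to\lambda^\alpha$ as $t\to\infty$, for each $\lambda>0$. For
$0\le\alpha\le1$ and integers $r,s>\alpha$, define
\[
  S_{rs}:=\delta_{rs}\frac{\Gamma(r-\alpha)}{r!}
     -\frac{\Gamma(r+s-\alpha)}{2^{r+s-\alpha}\,r!\,s!},\qquad
  \Sigma^{(\alpha)}_{rs}:=\frac{S_{rs}}{\sqrt{S_{rr}S_{ss}}},
\]
and for $\alpha=1$ put $\Sigma^{(1)}_{1s}=\Sigma^{(1)}_{s1}:=\delta_{1s}$. These
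are the correlation matrices of the limit laws in \cite[Section~5]{BG}. They
arise from a condition of von Mises type on the functions
\begin{equation}\label{theta}
  \theta_r(t):=\frac{t\,g_{r+1}(t)}{g_r(t)}
  =\frac{(r+1)\Phi_{r+1}(t)}{\Phi_r(t)}
  =r-\frac{d\log\Phi_r(t)}{d\log t}.
\end{equation}
The next lemma corresponds to Lemma~6.1 of~\cite{BG}, combined with the
calculations in Section~5 there.

\begin{lemma}\label{mises}
Suppose that $\theta_6(t)$ has a limit in $[0,\infty]$. Then there are
$\alpha\in[0,1]$ and $F\in R_\alpha$ such that
\begin{equation}\label{rv}
  \Phi_r(t)/F(t)\to\Gamma(r-\alpha)/r!\qquad\text{for all }r>\alpha .
\end{equation}
Furthermore, $\Sigma_{rs}(t)\to\Sigma^{(\alpha)}_{rs}$ and $V_r(t)\to\infty$ for
all $r,s\ge1$.
\end{lemma}

\begin{proof}
Call the limit $6-\alpha$. By \eqref{theta}, $\log\Phi_6(t)/\log t\to\alpha$, so
\eqref{size} forces $0\le\alpha\le1$. We claim that $\theta_r\to r-\alpha$ for
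all $r\ge1$.

The claim passes from $r+1$ to $r$ by l'H\^opital's rule: $tg_{r+1}$ and $g_r$
tend to zero, and the ratio of their derivatives is $\theta_{r+1}-1$. To pass
from $r\ge2$ to $r+1$, integrate \eqref{theta} to get $\Phi_r\in R_\alpha$, that
is,
\begin{equation}\label{scale}
  g_r(\lambda t)/g_r(t)\to\lambda^{\alpha-r},\qquad\lambda>0.
\end{equation}
As functions of~$\lambda$, these ratios are convex and have concave derivatives,
so \eqref{scale} may be differentiated twice. At $\lambda=1$, this gives
$\theta_r\theta_{r+1}\to(r-\alpha)(r+1-\alpha)$, and the claim is proved.

Thus $\Phi_{r+1}/\Phi_r\to(r-\alpha)/(r+1)$, and \eqref{rv} holds with
$F:=2\Phi_2/\Gamma(2-\alpha)$. For $r,s>\alpha$, \eqref{cov} now gives
$\cov(Y_r,Y_s)/F\to S_{rs}$, and $S_{rr}>0$ by~\eqref{size}. If $\alpha=1$, then
$V_1/F\ge q\Phi_1/F\to\infty$, while $\cov(Y_1,Y_s)=O(F)$ for $s\ge2$; hence
$\Sigma_{1s}\to0$.

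Finally, consider the probability measure $\sum_jp_{j,6}\,\delta_{tp_j}/\Phi_6(t)$.
Its Laplace transform is $g_6((1+y)t)/g_6(t)$, so by \eqref{scale} it converges
to a gamma law. Its largest atom therefore tends to zero. But for large~$t$ it
has an atom in $(1,2)$, of mass at least $P_6(1)/\Phi_6(t)$. Hence
$\Phi_6\to\infty$, and so do $F$ and all the~$V_r$.
\end{proof}

\section{Convergence of the covariances}\label{converse}

By \eqref{cov}, the correlations have the product form
\begin{equation}\label{product}
  \Sigma_{rs}(t)=-b_r(t)\,b_s(t)\,g_{r+s}(2t)\quad(r\ne s),\qquad
  b_r(t):=\frac{t^r}{r!\sqrt{V_r(t)}}.
\end{equation}
In order to divide by them, we need the conclusion of \cite[Lemma~6.2]{BG}. A
running supremum takes the place of the selection of dyadic blocks made there.

\begin{lemma}\label{nonzero}
If $2\le r<s$, then $\Sigma_{rs}(t)$ does not tend to zero.
\end{lemma}

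\begin{proof}
The function $H_l(t):=\sup_{v\ge t}v^{l-1}g_l(v)$ is non-increasing, and it is
finite by~\eqref{size}. For $l\ge2$ and $v\ge t$,
\[
  g_l(v)=\int_v^\infty g_{l+1}(y)\,dy\le H_{l+1}(t)\,\frac{v^{1-l}}{l-1},
\]
so that $H_2\le H_3\le\cdots$. Now take $l=r+s$. Then
$V_r(t)\le\Phi_r(t)\le tH_l(t)$, and likewise for~$V_s$, so \eqref{product} gives
\[
  (2t)^{l-1}g_l(2t)\le2^{l-1}r!\,s!\;|\Sigma_{rs}(t)|\,H_l(t).
\]
If $\Sigma_{rs}(t)\to0$, it follows that $H_l(2t)\le H_l(t)/4$ for all large~$t$.
Then $H_l(t)=O(t^{-2})$, and $\Phi_l(t)\le tH_l(t)\to0$, contrary
to~\eqref{size}.
\end{proof}

The last theorem contains \cite[Theorem~6.4]{BG}. There, convergence is assumed
for all $2\le r<s$ with $r+s\le12$, and the divergence of the variances is a
standing hypothesis.

\begin{theorem}\label{force}
Suppose that $\Sigma_{24}(t)$, $\Sigma_{35}(t)$, $\Sigma_{25}(t)$ and
$\Sigma_{34}(t)$ converge as $t\to\infty$. Then, for some $\alpha\in[0,1]$,
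\begin{itemize}
\item[\rm(i)] \eqref{rv} holds with a function $F\in R_\alpha$;
\item[\rm(ii)] $\Sigma_{rs}(t)\to\Sigma^{(\alpha)}_{rs}$ for all $r,s\ge1$;
\item[\rm(iii)] $(Y'_r(t),\,r\ge1)$ converges weakly in $\R^\infty$ to the
  centred normal law with covariance matrix $\Sigma^{(\alpha)}$;
\item[\rm(iv)] $(X'_{n,r},\,r\ge1)$ has the same weak limit.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{product}, the factors $b_r$ cancel from the cross ratio:
\[
  \frac{\Sigma_{24}(t)\,\Sigma_{35}(t)}{\Sigma_{25}(t)\,\Sigma_{34}(t)}
  =\frac{g_6\,g_8}{g_7^2}(2t)=1+\Bigl(\frac{g_6}{g_7}\Bigr)'(2t).
\]
By Lemma~\ref{nonzero}, the left side has a finite limit. Hence $(g_6/g_7)'$
converges, and, by integration, so does $g_6(t)/(tg_7(t))=1/\theta_6(t)$.
Lemma~\ref{mises} now gives (i) and~(ii), and shows that all the variances
diverge. Theorem~\ref{main}, applied to each finite set~$R$, gives (iii)
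and~(iv).
\end{proof}

\end{document}
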